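\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\A}{{\rm A}}
\newcommand{\rC}{{\rm C}}
\newcommand{\D}{{\rm D}}
\newcommand{\E}{{\rm E}}
\newcommand{\F}{{\rm F}}
\newcommand{\J}{{\rm J}}
\newcommand{\rL}{{\rm L}}
\newcommand{\M}{{\rm M}}
\newcommand{\N}{{\rm N}}
\newcommand{\rQ}{{\rm Q}}
\newcommand{\rS}{{\rm S}}
\newcommand{\T}{{\rm T}}
\newcommand{\X}{{\rm X}}
\newcommand{\gH}{\mathfrak{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newenvironment{statement}[1]
 {\par\bigskip\noindent{\bf #1.}$-$ \itshape}{\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1.}$-$ }
\newcommand{\subsec}[1]{\medskip\subsection{#1\nopunct}\mbox{}\par\medskip}

\begin{document}

\title[Critical points of Eisenstein series by deformation]
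{Counting the critical points of Eisenstein series by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E_k$ be the Eisenstein series of even weight $k\ge4$ for
$\SL_2(\Z)$, and $\D$ the closed standard fundamental domain. S.~Gun and
J.~Oesterl\'e proved that the zeros of $\E_k'$ are simple, placed those
of $\D$ in explicit intervals of its vertical edges, and counted those of
every translate $\gamma\D$. We give a short proof of these results. The
counts come from one deformation, which carries the critical points of
$\E_k$ to its zeros. The intervals come from one estimate, valid along
the whole edge. No transcendence theory is used.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsec{The series $\E_k$ and its zeros}

Fix an even integer $k\ge4$. On the upper half-plane $\gH$, with
$q=e^{2\pi iz}$, we consider
\begin{equation}\label{eis}
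\E_k(z)=1+\frac1{\zeta(k)}\sum_{c\ge1}\sum_{d\in\Z}(cz+d)^{-k}
=1-\frac{2k}{{\rm B}_k}\sum_{n\ge1}\sigma_{k-1}(n)q^n.
\end{equation}
Let $\D=\{z\in\gH : |\Re z|\le\frac12,\ |z|\ge1\}$, with interior
$\D^\circ$. Its boundary consists of the corners $\rho=e^{\pi i/3}$ and
$\rho-1$, the open arc $\rC$ of the unit circle between them, and the open
half-lines $\rL=\frac12+i\,]\frac{\sqrt3}2,+\infty[$ and $\rL-1$.

Besides the valence formula, we need one published result, the theorem of
F.~K.~C.~Rankin and H.~P.~F.~Swinnerton-Dyer \cite{RSD}: \emph{the zeros of
$\E_k$ in $\D$ other than the corners lie on $\rC$ and are simple.}

The order $e$ of $\E_k$ at the corners is $0$, $1$ or $2$ according as
$k\equiv0$, $4$ or $2\bmod6$, and the valence formula leaves
$\frac{k-4e}6$ zeros on $\rC$. Thus the set $\A$ of zeros of $\E_k$ in $\D$
has, once the two corners are identified, exactly
\[
\N:=\Big[\frac{k+2}6\Big]
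\]
elements, where $[x]$ is the integral part of $x$.

\subsec{The theorems of S. Gun and J. Oesterl\'e}

A zero of $\E_k'$ is called \emph{trivial} if $\E_k$ vanishes there too. By
the above, the trivial zeros are simple; they form the orbit of $\rho$ if
$k\equiv2\bmod6$, and there are none otherwise.

Put $\M=[\frac k6]$ and $t_m=\frac12\cot\frac{m\pi}{k+1}$ for
$1\le m\le\M$. Let $\J_m=\,]t_{m+1},t_m[$ for $1\le m\le\M-1$. If
$k\equiv4\bmod6$ and $k\ne4$, let also $\J_\M=\,]\frac{\sqrt3}2,t_\M[$. In
every case we have defined $\N-1=[\frac{k-4}6]$ disjoint intervals.

\begin{statement}{Theorem 1}
Each of the $\N-1$ segments $\frac12+i\J_m$ contains exactly one zero of
$\E_k'$. These zeros are simple. Together with their translates by $-1$,
they are all the non-trivial zeros of $\E_k'$ in $\D$.
\end{statement}

\begin{statement}{Theorem 2}
The function $\E_k'$ has no multiple zero in $\gH$.
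\end{statement}

\begin{statement}{Theorem 3}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL_2(\Z)$, with $c\ne0$. The number of non-trivial zeros of $\E_k'$ in
$\gamma\D$ is $0$ if $|d|<|c|$, and $\N$ if $|d|\ge|c|$. They lie in
$\gamma\D^\circ$ if $|d|>|c|$, and on $\gamma\rC$ if $|d|=|c|$.
\end{statement}

These statements are due to Gun and Oesterl\'e. Theorem~1 combines
Theorems~1 to~3 of \cite{GO}, and Theorems~2 and~3 are their Theorems~4
and~5. Their further results on higher derivatives are not treated here.

\subsec{Earlier proofs and plan of the present one}

In \cite{GO}, the zeros in $\D$ and in $\gamma\D$ are counted by two
contour integrations, each discussed according to the class of $k$ modulo
$6$. The sign of $i\E_k'(\frac12+it_m)$ is found from the $q$-expansion when
$3m^2\le k$, and from the lattice sum otherwise. Simplicity is deduced from
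an algebraic independence theorem of G.~V.~Chudnovsky. J.-W.~van Ittersum
and B.~Ringeling \cite{IR1} extended the counts to all modular forms with
real coefficients, also by following the argument along the boundary; their
work on odd weights \cite{IR2} uses the same two ranges of $m$. The weights
$4$ and $6$ have been treated by Z.~Chen and C.-S.~Lin \cite{CL}, by Chen
\cite{Ch}, and through conformal maps by M.~Bonk~\cite{Bo}.

In section~2, we express the critical points as zeros of a logarithmic
derivative, and move the value $0$ to infinity along an imaginary half-axis.
No solution can cross the boundary, and in the end the solutions are next
to the points of $\A$. No variation of argument has to be computed, and the
reason why the answer is $\N$ becomes visible. In section~3, we observe
that at $\frac12+it_m$ all the large terms of the lattice sum contribute
with the same sign. Only the remaining terms need a bound, and this can be
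done for all $m$ at once. In section~4, simplicity follows from Rolle's
theorem.

Several ingredients are borrowed. The points $t_m$, and the plan of matching
sign changes against a total count, come from \cite{GO}. So does the
argument of subsection~4.1, which is that of \cite[Lemma~23]{GO}; there it
comes after the proof of simplicity, while here it replaces that proof. The
function $\varphi$ of subsection~2.3, also used in \cite{GO}, is that of
H.~Saber and A.~Sebbar \cite{SS}. Confining a logarithmic derivative to a
half-plane is the idea behind the Gauss--Lucas theorem.

\section{Counting the zeros of $\E_k'$ with multiplicities}

In this section, zeros and solutions are counted with multiplicities.

\subsec{The logarithmic derivative}

Put
\[
g=\frac{\E_k'}{k\E_k},\qquad
g_\lambda(z)=g(z)+\frac1{z-\lambda}\quad(\lambda\in\C,\ \lambda\notin\D),
\qquad g_\infty=g.
\]
The zeros of $g$ are the non-trivial zeros of $\E_k'$, with the same orders.
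The poles of $g_\lambda$ in $\D$ are the points of $\A$; they are simple,
with positive residues. The modularity of $\E_k$ gives, for
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL_2(\Z)$,
\begin{equation}\label{mod}
g(\gamma z)=(cz+d)^2g(z)+c(cz+d)=(cz+d)^2g_{-d/c}(z).
\end{equation}
Our task is therefore to count the zeros of $g_\lambda$ in $\D$.

As $\E_k$ has real coefficients, $g(-\bar z)=-\overline{g(z)}$. By
periodicity, $\Re g=0$ on the lines $\Re z=\pm\frac12$. On the unit circle
we have $-\bar z=-1/z$, so \eqref{mod} gives $-\bar g=z^2g+z$, that is,
$\Re(zg)=-\frac12$. Hence, for $\lambda$ finite and away from the poles,
\begin{align}
\Re g_\lambda(z)&=\frac{\Re(z-\lambda)}{|z-\lambda|^2}
&&\text{if }\Re z=\pm\tfrac12,\label{edge}\\
\Re\big(zg_\lambda(z)\big)&=\frac{1-|\lambda|^2}{2|z-\lambda|^2}
&&\text{if }|z|=1.\label{arc}
\end{align}
Finally, $g$ is a meromorphic function of $q$ in the unit disc, vanishing at
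$q=0$. For $\lambda$ finite and $z=x+iy$ tending to infinity in $\D$, it
follows that
\begin{equation}\label{top}
\Re g_\lambda(z)=\frac{x-\Re\lambda}{y^2}+O(y^{-3}),\qquad
\Im g_\lambda(z)=-\frac1y+O(y^{-2}).
\end{equation}

For $\lambda=\infty$ we shall work in the compact set
$\rQ=q(\D)\cup\{0\}$, in which the vertical edges are glued together. Its
boundary is the image of the closure of $\rC$.

\subsec{The deformation}

\begin{statement}{Proposition 1}
$a)$ If $\lambda\in\C$, $|\lambda|<1$ and $\Re\lambda\ne\pm\frac12$, then
$g_\lambda$ has no zero in $\D$.

$b)$ If $\lambda\in\R$ and $|\lambda|>1$, then $g_\lambda$ has $\N$ zeros in
$\D$, all in $\D^\circ$.

$c)$ The function $g_\infty$ has $\N$ zeros in $\rQ$, including $q=0$.
\end{statement}

Put $\varepsilon=1$ in case $a)$ and $\varepsilon=-1$ otherwise. Put
$\X=\rQ$ in case $c)$ and $\X=\D$ otherwise. For $r\ge0$, let $\nu(r)$ be
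the number of solutions in $\X$ of
\begin{equation}\label{def}
g_\lambda=\varepsilon ir.
\end{equation}

\smallskip\noindent
1) \emph{The number $\nu(r)$ does not depend on $r$.}

On the unit circle, $\varepsilon\Re(zg_\lambda)>0$, by \eqref{arc} or by
$\Re(zg)=-\frac12$. At a solution of \eqref{def}, this quantity is
$-r\Im z\le0$. So no solution has $|z|=1$. In cases $a)$ and $b)$, there is
none on the vertical edges, by \eqref{edge}. Nor is there any above a
certain height independent of $r$, since \eqref{top} gives there
$\Im g_\lambda<0$ in case $a)$ and $\Re g_\lambda\ne0$ in case $b)$.

Thus, for each $r_0$, the points of $\X$ where
$g_\lambda\in\varepsilon i[0,r_0]$ form a compact subset of the interior of
$\X$. By Rouch\'e's theorem, $\nu$ is finite and locally constant, hence
constant.

\smallskip\noindent
2) \emph{The value of $\nu(r)$ for $r$ large.}

The function $g_\lambda$ is bounded on $\D$ outside any neighbourhood of
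$\A$, so for $r$ large all solutions are close to $\A$. At a point
$a\in\A$, the function $1/g_\lambda$ vanishes and has a derivative
$\kappa>0$. Hence \eqref{def} has exactly one solution $z_a$ in $\gH$ near
$a$, and
\[
z_a=a-\frac{\varepsilon i}{\kappa r}+O(r^{-2}).
\]
If $\varepsilon=1$, then $|z_a|<1$ for every $a$, and $\nu(r)=0$. This
proves $a)$.

If $\varepsilon=-1$, then $|z_a|>1$, so each $a\in\A\cap\rC$ contributes $1$
to $\nu(r)$. It remains to see that the two corners, if they are in $\A$,
together contribute $1$. The function $\Re(1/g)$ vanishes on the vertical
line through such a corner $a$, and its derivative in $x$ at $a$ is
$\kappa>0$. Therefore $\Re(z_a-a)$ has the sign of $\Re g(z_a)$. In case
$b)$, $\Re g(z_a)=\Re\frac1{\lambda-z_a}$ has the sign of $\lambda$. Both
corners are then displaced to the same side, and exactly one of $z_\rho$,
$z_{\rho-1}$ is in $\D$. In case $c)$, $\Re g(z_a)=0$, so $z_\rho$ and
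$z_{\rho-1}=z_\rho-1$ lie on the edges and define one point of $\rQ$. In
both cases $\nu(r)=\N$.

\subsec{The limiting values of $\lambda$}

\begin{statement}{Proposition 2}
If $|\lambda|<1$, then $g_\lambda$ has no zero in $\D$. If $\lambda=\pm1$,
it has $\N$ zeros in $\D$, all on $\rC$.
\end{statement}

Let $\varphi(z)=z+1/g(z)$. This meromorphic function tends to $\infty$ at
infinity in $\D$, and $\varphi(-1/z)=-1/\varphi(z)$ by \eqref{mod}. For
finite $\lambda\notin\D$ we have
$(z-\lambda)g_\lambda=(\varphi-\lambda)g$, and neither $g_\lambda$ nor
$\varphi-\lambda$ vanishes at a zero or pole of $g$ in $\D$. These two
functions therefore have the same zeros in $\D$, with the same orders.

The set $\varphi(\D^\circ)$ is open, and by Proposition~1,~$a)$ it misses a
dense subset of the closed unit disc. Hence
\begin{equation}\label{disc}
|\varphi|>1\ \text{ on }\D^\circ,\qquad|\varphi|\ge1\ \text{ on }\D.
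\end{equation}
This proves the first assertion.

Let $\lambda=\pm1$. By \eqref{disc} and \eqref{edge}, the solutions of
$\varphi=\lambda$ in $\D$, which are finite in number, lie on $\rC$. For
small $\eta>0$, every solution of $\varphi=(1+\eta)\lambda$ in $\D$ is close
to one of them. Conversely, near one of multiplicity $\mu$, the latter
equation has $\mu$ solutions in $\gH$. Each such solution $z$ is in $\D$:
otherwise $-1/z$ would be, and \eqref{disc} would give $|\varphi(z)|\le1$.
So the two equations have equally many solutions in $\D$, namely $\N$ by
Proposition~1,~$b)$.

\rem{1}
The proofs of this section apply to any modular form of positive weight
with real coefficients which does not vanish at infinity and whose zeros in
$\D$ have modulus~$1$. One takes for $\N$ the number of its distinct zeros
in $\D$, the corners being identified.

\section{Sign changes on the line $\Re z=\frac12$}

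For $t>0$, let $f(t)=\E_k(\frac12+it)$. This function is real and tends to
$1$ at infinity. By subsection~1.1, it is positive for $t>\frac{\sqrt3}2$.

\subsec{The sign of $f'(t_m)$}

\begin{statement}{Proposition 3}
If $k\ge10$ and $1\le m\le\M$, then $(-1)^{k/2+m}f'(t_m)<0$.
\end{statement}

Put $s=k+1\ge11$, $\theta=\frac{m\pi}s\in\,]0,\frac\pi6[$ and
$t=t_m=\frac12\cot\theta$. By \eqref{eis},
\[
f'(t)=-(-1)^{k/2}\frac k{\zeta(k)}\,\rS,\qquad
\rS=\sum_{c\ge1}\sum_{d\in\Z}c\,\big(ct-i(\tfrac c2+d)\big)^{-s}.
\]
We must show that the real number $(-1)^m\rS$ is positive. The terms with
$c=1$ are the numbers $(2\sin\theta)^s(\cos\theta\pm in\sin\theta)^{-s}$,
for $n\ge1$ odd. Put
\[
r_n=\big(1+(n^2-1)\sin^2\theta\big)^{-s/2},\qquad
\delta_n=n\theta-\arctan(n\tan\theta).
\]
Since $sn\theta\equiv m\pi\bmod2\pi$ for $n$ odd, we obtain
\begin{equation}\label{split}
\frac{(-1)^m\rS}{2(2\sin\theta)^s}
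=1+\sum_{n\ge3\text{ odd}}r_n\cos(s\delta_n)+\T,
\end{equation}
where $\T$ is the contribution of the terms with $c\ge2$. The proposition
follows from the next two assertions.

\medskip\noindent
1) \emph{The negative terms of the series in \eqref{split} have sum
$>-\frac67$.}

We have $\arctan(n\theta)\le\arctan(n\tan\theta)\le n\theta$, the second
inequality by concavity of $\arctan$. Hence
$0\le\delta_n\le\frac13(n\theta)^3$. Suppose that $\cos(s\delta_n)<0$. Then
$s(n\theta)^3>\frac{3\pi}2$, and multiplying by $sn\theta\ge n\pi$ gives
$s(n\theta)^2>\pi\sqrt{3n/2}$. As $n^2-1\ge\frac89n^2$ and
$\sin\theta\ge\frac3\pi\theta$, we get
\[
(n^2-1)\sin^2\theta\ge\frac8{\pi^2}(n\theta)^2
>\frac{\sqrt{96}}\pi\,\frac{\sqrt n}s>\frac{3\sqrt n}s.
\]
The sum of $r_n$ over these odd integers $n\ge3$ is therefore at most
\begin{align*}
\frac12\int_0^\infty\Big(1+\frac{3\sqrt v}s\Big)^{-s/2}dv
&=\frac{s^2}9\int_0^\infty\frac{w\,dw}{(1+w)^{s/2}}\\
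&=\frac{4s^2}{9(s-2)(s-4)}\le\frac{484}{567}<\frac67.
\end{align*}

\medskip\noindent
2) \emph{We have $|\T|<\frac17$.}

The sum of a positive unimodal function over a translate of $\Z$ is at most
its maximum plus its integral. Applying this to
$x\mapsto(1+(x/ct)^2)^{-1}$, and using
$\pi t\le\frac\pi{2\theta}\le\frac s2$, we find
\[
\sum_{d\in\Z}\big|ct-i(\tfrac c2+d)\big|^{-s}
\le(1+\pi ct)(ct)^{-s}\le cs\,(ct)^{-s}.
\]
Now $2t\sin\theta=\cos\theta\ge\frac{\sqrt3}2$, so
\[
|\T|\le\sum_{c\ge2}\frac{sc^2}2\Big(\frac2{c\sqrt3}\Big)^s.
\]
Each term on the right decreases with $s$ for $s\ge11$, whence
\[
|\T|\le\frac{11}2\Big(\frac2{\sqrt3}\Big)^{11}\big(\zeta(9)-1\big)
<\frac{11}2\cdot5\cdot\frac1{400}<\frac17.
\]

\subsec{Proof of Theorem 1}

We first show that $f'$ vanishes in each $\J_m$. There is no such interval
if $k\le8$, so let $k\ge10$. For $m\le\M-1$, the signs of $f'$ at the ends
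of $\J_m$ are opposite by Proposition~3. If $k=6\M+4$, the same proposition
gives $f'(t_\M)<0$. On the other hand $f(\frac{\sqrt3}2)=0<f(t_\M)$, so $f'$
is positive somewhere in $\J_\M$, and therefore vanishes in $\J_\M$.

For every $k\ge4$, we thus have a zero of $g$ on each of the $\N-1$
segments $\frac12+i\J_m$. With $q=0$, they give $\N$ distinct zeros of $g$
in $\rQ$. By Proposition~1,~$c)$, these are simple and there are no others.
This is Theorem~1.

\section{Simplicity of the zeros of $\E_k'$}

\subsec{An auxiliary cusp form}

Consider
\[
\F=(k+1)\E_k'^{\,2}-k\E_k\E_k''=k^2\E_k^2\,(g^2-g').
\]
Subtracting the formula for $g'(\gamma z)$ obtained by differentiating
\eqref{mod} from the square of \eqref{mod}, we see that $g^2-g'$ transforms
with weight~$4$. So $\F$ is a cusp form of weight $2k+4$. It is not zero,
since its coefficient of $q$ is not.

\begin{statement}{Proposition 4}
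The function $\F$ has no zero in $\D^\circ\cup\rC$.
\end{statement}

Let $u=f^{-1/k}$ on $]\frac{\sqrt3}2,+\infty[$. Then
\[
u''(t)=-k^{-2}f(t)^{-2-1/k}\,\F(\tfrac12+it).
\]
By Theorem~1, $u'$ has $\N-1$ distinct zeros, and it tends to $0$ at
infinity. Rolle's theorem gives $\N-1$ distinct zeros of $\F$ on $\rL$.
With the cusp, they contribute at least $\N$ to the valence formula for
$\F$, whose total is $\frac{k+2}6<\N+1$. A zero in $\D^\circ\cup\rC$ would
be inequivalent to these and would contribute at least $1$ more. (This also
holds at $i$, where the order of $\F$ is even because $4$ divides the
weight.) Hence there is none.

\subsec{Proof of Theorems 2 and 3}

The trivial zeros of $\E_k'$ are simple. Write a non-trivial zero as
$\gamma z$, with $z\in\D$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL_2(\Z)$. If $c=0$, it is simple by Theorem~1 and periodicity.
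Otherwise, by \eqref{mod}, its order is that of $z$ as a zero of
$g_\lambda$, where $\lambda=-\frac dc$. Propositions~1 and~2 show that
$z\in\D^\circ\cup\rC$. Since $g(z)=-\frac1{z-\lambda}$, we have
\[
g_\lambda'(z)=g'(z)-g(z)^2=-\frac{\F(z)}{k^2\E_k(z)^2},
\]
which is not zero by Proposition~4. This proves Theorem~2.

The counts of section~2 are therefore counts of distinct points. In view of
\eqref{mod}, Theorem~3 is now Proposition~1,~$b)$ when $|d|>|c|$, and
Proposition~2 when $|d|\le|c|$.

\end{document}
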